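# Rational curves on a toric variety, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

A non-singular compact toric variety $X$ has homogeneous coordinates $x_1,\dots,x_u$, one for each ray of its fan. The fan records which of them may vanish together. A based map from $S^2=\mathbf C\cup\infty$ to $X$ is therefore given by $u$ functions on $\mathbf C$, subject only to conditions on their common zeros. For a holomorphic map the functions can be taken to be monic polynomials, and their degrees $D=(d_1,\dots,d_u)$ determine the homotopy class.

We shall give a short proof of the main theorem of Guest ([Gu], Theorem 4.1): *the inclusion*
$$\mathrm{Hol}^*_D(S^2,X)\to \mathrm{Map}^*_D(S^2,X)$$
*of holomorphic maps in continuous maps induces isomorphisms of homotopy groups below dimension $d=\min d_i$, and an epimorphism in dimension $d$.*

The first result of this kind was Segal's, for $\mathbf CP^n$ ([Se]). Guest's proof has three stages:

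1. Maps which raise the degree are shown to be highly connected, using [GKY].
2. The limit is identified by Segal's scanning argument, which requires the fundamental groups to be abelian.
3. The scanning map is compared with the inclusion.

Later proofs, by Mostovoy and Munguía-Villanueva ([MM]) and by Kozlowski and Yamaguchi ([KY]), use simplicial resolutions of discriminants. They give a larger range for some varieties, which we do not pursue. However, if two of the coordinates cannot vanish together, as happens for $\mathbf CP^1$ and for every surface except $\mathbf CP^2$, they give a result in homology only. Beraldo ([Be]) has recently proved a stabilized theorem, without a range, for rationally connected varieties.

Our idea is to deform a family of continuous maps directly, making the coordinates polynomial one after another. After a small perturbation, every coordinate has finitely many zeros. If all coordinates but one are held fixed, the remaining one is merely required to be non-zero on a finite set, which varies with the parameter. Monic polynomials of degree $d$ have enough freedom to meet this requirement in any family of dimension at most $d$. The argument needs no stabilization of the mapping spaces, no scanning, no homology, and no computation of a fundamental group.

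We use three elementary lemmas. Each is proved in full, and each has a history.

- Lemma 4.2 combines approximation by polynomials in $z,\bar z$, as in [Mo], with a use of Bézout's theorem familiar from harmonic polynomials ([Wi]).
- Lemma 4.3 is a case of Hattori's theorem on generic arrangements ([Ha]; see also [On]).
- Lemma 4.4 is a selection theorem of Michael's type ([Mi]). Its proof is adapted from that of Weiss's microfibration lemma ([We], [GR]).

That the bound $d$ comes from symmetric products is already the point of [GKY], where the degrees are raised one at a time. Spaces intermediate between holomorphic and continuous maps are used, homologically, in [DaT]. What appears to be new here is the reduction of the inclusion itself to a problem about a single function.

In §2 we fix notation, and in §3 we write families of maps in coordinates. The theorem is proved in §4, without assuming projectivity. In §5, which is not needed for that proof, we apply the same method to the singular varieties of [Gu], Theorem 5.2, and improve the range given there. Thus we cover both cases in which [Gu] states a theorem with an explicit range. We do not treat other singular varieties, for which [Gu] sketches a limiting statement and some examples.

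## §2. Toric varieties

Let $X$ be a non-singular toric variety with fan $\Delta$ in $\mathbf R^r$. Let $v_1,\dots,v_u$ be the primitive generators of the rays, and $X_1,\dots,X_u$ the corresponding divisors. *We assume that the $v_i$ generate $\mathbf Z^r$.* This is automatic when $X$ is compact.

Let $U\subseteq\mathbf C^u$ be the set of $x$ such that $\{v_i\mid x_i=0\}$ spans a cone of $\Delta$. It has the following properties:

(U) $\quad U$ is open, and contains every point with at most one zero coordinate. If $x\in U$, and $x'_i\neq0$ whenever $x_i\ne0$, then $x'\in U$.

The vectors $v_i$ define a homomorphism $(\mathbf C^*)^u\to(\mathbf C^*)^r$, whose kernel $G$ is a torus. By [Co], there is a holomorphic principal $G$-bundle $q:U\to X$, under which $X_i$ pulls back to the divisor $x_i=0$. The base point of $X$ is $q(1,\dots,1)$, and that of $S^2$ is $\infty$.

The group $\pi_1G$ consists of the vectors $D\in\mathbf Z^u$ with $\sum d_iv_i=0$. Such a vector is represented by the homomorphism $z\mapsto z^D=(z^{d_1},\dots,z^{d_u})$ from $\mathbf C^*$ to $G$.

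The *degree* of a based map $g:S^2\to X$ is the element $D\in\pi_1G$ which classifies the bundle $g^*U$. Thus $d_i$ is the intersection number of $g$ with $X_i$, as in [Gu]. The complement of $U$ is a union of subspaces of complex codimension at least two, so $U$ is $2$-connected and the degree identifies $\pi_2X$ with $\pi_1G$. We fix a degree $D$ with all $d_i\ge0$.

*Example 2.1: Complex projective space.* For $X=\mathbf CP^n$ we have $U=\mathbf C^{n+1}-\{0\}$, $G=\mathbf C^*$ and $D=(d,\dots,d)$.

A map is *$d$-connected*, or a *homotopy equivalence up to dimension $d$*, if it induces isomorphisms on $\pi_i$ for $i<d$ and an epimorphism on $\pi_d$. Equivalently, its homotopy fibres are $(d-1)$-connected, where $(-1)$-connected means non-empty. Write $I=[0,1]$. An inclusion $H\subseteq M$ is $d$-connected if and only if every map $(I^k,\partial I^k)\to(M,H)$ with $0\le k\le d$ can be deformed into $H$ relative to $\partial I^k$.

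## §3. Homogeneous coordinates for families of maps

Let $P_d\cong\mathbf C^d$ be the space of monic polynomials of degree $d$.

**Definition:** A *family of degree $d$* over a compact space $B$ is a continuous function $f:B\times\mathbf C\to\mathbf C$ such that $z^{-d}f(t,z)\to1$ as $z\to\infty$, uniformly in $t$. We write $f^t=f(t,\cdot)$. The family is *polynomial over $B'\subseteq B$* if $f^t\in P_d$ for all $t\in B'$. A *family of degree $D$ in $U$* is a $u$-tuple of families, of degrees $d_1,\dots,d_u$, which takes its values in $U$. A *homotopy* is a family over $B\times I$.

If $f$ is a family of degree $D$ in $U$, then $q(f)=q(z^{-D}f)$ extends continuously to $z=\infty$. It defines a map $q\circ f:B\to\mathrm{Map}^*_D(S^2,X)$, whose values are holomorphic wherever $f$ is polynomial.

**Proposition 3.1.** *Every map $g:(I^k,\partial I^k)\to(\mathrm{Map}^*_D(S^2,X),\mathrm{Hol}^*_D(S^2,X))$ has the form $q\circ f$, where $f$ is a family of degree $D$ in $U$ which is polynomial over $\partial I^k$.*

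*Proof.* Let $L$ be the principal $G$-bundle on $S^2$ with transition function $z^D$. A family $f$ with $q\circ f=g$ amounts to an isomorphism $I^k\times L\to g^*U$ which respects the trivializations over $\infty$. Indeed, $f$ and $z^{-D}f$ are the images of the two local sections of $L$. Since $I^k$ is contractible, an isomorphism exists. After multiplication by a map $I^k\to G$, it respects the trivializations. Call the resulting family $f'$.

For each $t\in\partial I^k$ there is also a holomorphic isomorphism $L\to g(t)^*U$ respecting the trivializations, because holomorphic line bundles on $S^2$ are determined by their degrees. Its coordinates $p_i^t$ are entire functions asymptotic to $z^{d_i}$, hence monic polynomials. The roots of $p_i^t$ form the divisor $g(t)^*X_i$, so $p_i^t$ is continuous in $t$ by Hurwitz's theorem.

Over $\partial I^k$ we therefore have $p=\gamma f'$, where $\gamma:\partial I^k\times S^2\to G$ is continuous and equals $1$ at $\infty$. As $S^2$ is simply connected, $\gamma=\exp\xi$ for a continuous map $\xi$ into the Lie algebra of $G$ which vanishes at $\infty$. Extend $\xi$ to $I^k\times S^2$, keeping it zero on $I^k\times\infty$, and put $f=(\exp\xi)f'$. ∎

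## §4. The theorem for non-singular toric varieties

**Theorem 4.1.** *Let $X$ be a non-singular toric variety whose ray generators generate $\mathbf Z^r$, for example a non-singular projective toric variety. Let $D$ be a degree with all $d_i\geq 0$. Then the inclusion*
$$\mathrm{Hol}^*_D(S^2,X)\to \mathrm{Map}^*_D(S^2,X)$$
*is a homotopy equivalence up to dimension $\min\{d_1,\dots,d_u\}$.*

The variety plays no part until the last step of the proof. Until then, $d$ is any non-negative integer. We begin by making zero sets finite.

**Lemma 4.2.** *Let $f$ be a family of degree $d$ over $I^k$, polynomial over $\partial I^k$. There is an $R>0$ such that, for every $\varepsilon>0$, some family $f'$ of degree $d$ has the following properties:*

1. *$|f'-f|<\varepsilon$;*
2. *$f'=f$ if $t\in\partial I^k$ or $|z|\ge 2R$;*
3. *each function $f'(t,\cdot)$ has finitely many zeros.*

*Proof.* Choose $R$ so that $|f|\ge\frac12$ for $|z|\ge R$, and assume $\varepsilon<\frac12$. Put $C=I^k\times\{|z|\le 2R\}$. By extending coefficients, choose a polynomial family $p$ over $I^k$ which agrees with $f$ over $\partial I^k$.

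By Weierstrass's theorem there is a polynomial $h(t,z,\bar z)$ with $|h-(f-p)|<\varepsilon$ on $C$. Add to it a term $\delta z^N$, with $N>d$ large and then $\delta>0$ small. The inequality still holds, and $\delta z^N$ is now the part of $h$ of highest degree in $z,\bar z$.

Choose a neighbourhood of $\partial I^k$ over which $|f-p|<\varepsilon$ on $C$. Let $\rho:I^k\to I$ be a continuous function which vanishes exactly on $\partial I^k$ and equals $1$ outside this neighbourhood. Then $\varphi=p+\rho h$ satisfies $|\varphi-f|<\varepsilon$ on $C$.

Each $\varphi^t$ has finitely many zeros. This is clear for $t\in\partial I^k$. For other $t$, write $\varphi^t=\Phi(z,\bar z)$ and $\overline{\varphi^t}=\Psi(z,\bar z)$. The parts of highest degree of the polynomials $\Phi(z,w)$ and $\Psi(z,w)$ are non-zero multiples of $z^N$ and $w^N$. Hence $\Phi$ and $\Psi$ have no common factor, and so they have finitely many common zeros.

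Finally, put $f'=f+\chi(z)(\varphi-f)$, where $\chi:\mathbf C\to I$ is continuous, equal to $1$ for $|z|\le R$, and equal to $0$ for $|z|\ge2R$. All zeros of $f'$ lie in the region $|z|<R$, where $f'=\varphi$. ∎

The next lemma is the source of the range. For a finite set $A\subset\mathbf C$, let $P_d(A)\subseteq P_d$ consist of the polynomials with no root in $A$.

**Lemma 4.3.** *The evaluation map $P_d(A)\to(\mathbf C^*)^A$ is $d$-connected. Equivalently, its homotopy fibre*
$$\tilde P_d(A)=\{(p,\mu)\in P_d\times\mathbf C^A\mid p(a)=e^{\mu_a}\text{ for all }a\in A\}$$
*is $(d-1)$-connected.*

*Proof.* Let $W$ be a bouquet of circles, with vertex $w$, onto which $\mathbf C-A$ deformation retracts. Taking roots identifies $P_m(A)$ with the symmetric product $Sp^m(\mathbf C-A)\simeq Sp^mW$. Multiplication by $z-w$ corresponds to the inclusion $Sp^{m-1}W\subseteq Sp^mW$.

This inclusion is $(m-1)$-connected. Indeed, $Sp^mW$ is obtained from $Sp^{m-1}W$ by attaching, for each distribution $m=\sum m_a$ of points among the circles, a product of simplices
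$$\prod_a\,\{0\le s_1\le\dots\le s_{m_a}\le1\}$$
along the subset where some coordinate is $0$ or $1$. If all $m_a\le1$, this attaches an $m$-cell. If some $m_a\ge2$, the facets $s_1=0$ and $s_{m_a}=1$ of that simplex meet, so the simplex deformation retracts onto their union. The attaching subset is then contractible, and the homotopy type does not change.

It follows that multiplication by $(z-w)^{N-d}$ is a $d$-connected map $P_d(A)\to P_N(A)$ for every $N\ge d$. It commutes with evaluation, up to a translation of $(\mathbf C^*)^A$. For $N\ge|A|$, evaluation $P_N\to\mathbf C^A$ is a surjective affine map, by Lagrange interpolation. So $P_N(A)\to(\mathbf C^*)^A$ is a homotopy equivalence. ∎

In our application the set $A$ varies with the parameter, and its points may collide, appear or disappear. The following lemma deals with this. For $E\subseteq I^k\times V$, let $E_t=\{v\mid(t,v)\in E\}$. A *section* is a continuous map $\sigma$ with $\sigma(t)\in E_t$.

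**Lemma 4.4.** *Let $V$ be a normed space, let $k\le d$, and let $E\subseteq I^k\times V$ be an open set all of whose slices $E_t$ are $(d-1)$-connected. Then every section $\sigma$ over $\partial I^k$ extends to a section over $I^k$.*

*Proof.* First let $k=d=1$. By compactness, $I$ can be divided into intervals $[a,b]$, each having a vector $v$ with $[a,b]\times\{v\}\subseteq E$. It suffices to join given points $x\in E_a$ and $y\in E_b$ by a section over $[a,b]$. Choose a path from $x$ to $v$ in $E_a$, and a path from $v$ to $y$ in $E_b$. As $E$ is open, each of these paths also lies in all nearby slices. Run quickly along the first, wait at $v$, and run quickly along the second.

In general we use induction on the number $j$ of coordinates of $t$ on which $E_t$ depends, for all $k\le d$ at once. If $j=0$, the assertion is just the hypothesis on the slices.

If $j>0$, write $t=(a,b)\in I\times I^{k-1}$, where $a$ is one of these $j$ coordinates. Extend $\sigma$ to a continuous map $I^k\to V$. Let $V'$ be the normed space of continuous maps $I^{k-1}\to V$ which vanish on $\partial I^{k-1}$, and put
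$$E'=\{(a,\gamma)\in I\times V'\mid \sigma(a,b)+\gamma(b)\in E_{(a,b)}\text{ for all }b\}.$$
This set is open, and contains $(0,0)$ and $(1,0)$.

For fixed $a$, the slices $E_{(a,b)}$ depend on at most $j-1$ coordinates. The inductive hypothesis for the cube $I^{k-1}$ shows that $E'_a$ is non-empty. For the cube $I^{k-1}\times I$, with slices independent of the last coordinate, it shows that $E'_a$ is path-connected. By the first paragraph, $E'$ has a section $a\mapsto\gamma_a$ with $\gamma_0=\gamma_1=0$. Then $\sigma(a,b)+\gamma_a(b)$ is the required extension. ∎

We can now make a single function polynomial.

**Proposition 4.5.** *Let $k\le d$, and let $S\subseteq I^k\times\mathbf C$ be a compact set with finite slices $S_t$. Let $f$ be a family of degree $d$ over $I^k$ which has no zero on $S$ and is polynomial over $\partial I^k$. Then $f$ is homotopic relative to $\partial I^k$, through families with no zero on $S$, to a polynomial family.*

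*Proof.* Let $C_0$ be the space of continuous functions $\mathbf C\to\mathbf C$ which tend to $0$ at $\infty$, with the supremum norm. Put
$$E=\Big\{(t,p,\lambda)\in I^k\times P_d\times C_0\ \Big|\ \mathrm{Re}\,\frac{p(z)}{f(t,z)e^{\lambda(z)}}>0\ \text{ for all }z\in S_t\Big\}.$$
This set is open, because $S$ is compact.

Fix $t$, put $A=S_t$, and choose logarithms $\ell_a$ of the numbers $f(t,a)$, $a\in A$. A pair $(p,\lambda)$ lies in $E_t$ exactly when
$$p(a)=\exp\big(\ell_a+\lambda(a)+\nu_a\big)\qquad(a\in A)$$
for some numbers $\nu_a$, necessarily unique, with $|\mathrm{Im}\,\nu_a|<\pi/2$. Split the restriction map $C_0\to\mathbf C^A$ linearly, and put $\mu_a=\ell_a+\lambda(a)+\nu_a$. We obtain a homeomorphism
$$E_t\cong\tilde P_d(A)\times\{\nu\in\mathbf C\mid|\mathrm{Im}\,\nu|<\pi/2\}^A\times\{\lambda\in C_0\mid\lambda|_A=0\}.$$
The last two factors are convex, so $E_t$ is $(d-1)$-connected by Lemma 4.3.

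By Lemma 4.4, the section $(f^t,0)$ over $\partial I^k$ extends to a section $(p^t,\lambda^t)$ over $I^k$. Since $I^k$ is compact, $\lambda^t(z)\to0$ uniformly in $t$ as $z\to\infty$. Deform $f$ to $fe^\lambda$ through the families $fe^{\theta\lambda}$, $0\le\theta\le1$, and then deform $fe^\lambda$ linearly to $p$. Both homotopies are constant over $\partial I^k$. The first creates no zeros, and the second has no zero on $S$ by the definition of $E$. ∎

*Proof of Theorem 4.1.* Let $k\le\min d_i$. By Proposition 3.1, it suffices to take a family $f=(f_1,\dots,f_u)$ of degree $D$ in $U$ over $I^k$, polynomial over $\partial I^k$, and to deform it in $U$, relative to $\partial I^k$, to a polynomial family.

Apply Lemma 4.2 to each $f_i$. The perturbation is small and supported in a fixed compact set, and $U$ is open, so the linear homotopy to the perturbed family stays in $U$. We may therefore assume that every $f_i^t$ has finitely many zeros.

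Fix $i$, and put
$$S=\{(t,z)\mid(f_1,\dots,f_{i-1},0,f_{i+1},\dots,f_u)(t,z)\notin U\}.$$
By (U), $S$ is closed and is contained in the union of the zero sets of the other coordinates. Hence it is compact, with finite slices. The function $f_i$ has no zero on $S$. By (U) again, $f$ remains in $U$ if $f_i$ is replaced by any function with no zero on $S$.

Proposition 4.5 therefore makes $f_i$ polynomial, leaving the other coordinates unchanged. Every coordinate still has finitely many zeros for each $t$, so we can do this for $i=1,\dots,u$ in turn. ∎

Since compactness of $X$ was not used, Theorem 4.1 also gives the homotopy statement conjectured in [KY], Remark 1.10(ii).

## §5. The theorem for varieties resolved by one ray

Now let $X$ be a singular compact toric variety whose fan is simplicial and becomes non-singular when one ray is inserted. This is the situation of [Gu], Theorem 5.2.

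Write the primitive generator of the new ray as $v'=c_1v_1+\dots+c_sv_s$, where all $c_i>0$ and $v_1,\dots,v_s$ span a cone. If a maximal cone containing this one has multiplicity $l$, then exchanging $v_i$ for $v'$ gives a cone of multiplicity $lc_i$, which must be $1$. Hence $lv'=v_1+\dots+v_s$, with $l\ge2$.

We still have $X=U/G$ ([Co]). The stabilizer of $x\in U$ is trivial unless $x_1=\dots=x_s=0$. In that case it is the group $\Gamma$ of $l$-th roots of unity, acting diagonally on the first $s$ coordinates. Put
$$Y=\mathbf C^s/\Gamma,\qquad U'=U/\Gamma\subseteq Y\times\mathbf C^{u-s},\qquad G'=G/\Gamma.$$
Then $G'$ is a torus and $U'\to X$ is a principal $G'$-bundle. We use this bundle to define the degree $D$ of a map. Again $d_i$ is the intersection number with $X_i$, but now $d_1,\dots,d_s$ are rational numbers with a common fractional part $b/l$.

**Theorem 5.1.** *If all $d_i\ge0$, the inclusion $\mathrm{Hol}^*_D(S^2,X)\to\mathrm{Map}^*_D(S^2,X)$ is a homotopy equivalence up to dimension $d=\lfloor\min\{d_1,\dots,d_u\}\rfloor$.*

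The integer $n(D)$ of [Gu], Theorem 5.2, is at most $d$. For the quadric cone, with $D=(g,g,2g)$ and $g$ an integer, the range $\lfloor 2g/3\rfloor$ obtained there becomes $g$.

We shall treat the first $s$ coordinates as a single coordinate with values in $Y$. We use three general facts.

(a) Suppose that the target of a map has a finite open cover, closed under intersections, and that the map is $d$-connected over each member. Then it is $d$-connected ([Di], §6.7).

(b) For a connected finite complex $W$, the space of $0$-cycles modulo $l$ on $W$ of a given degree has homotopy groups $\tilde H_i(W;\mathbf Z/l)$ ([DT]).

(c) If the restriction of a fibration to an open subset of its total space has $(d-1)$-connected fibres, then this restriction is $d$-connected ([GR], Proposition 2.6).

Let $F$ be the space of continuous maps $y:\mathbf C\to Y$ such that $z^{-(d_1,\dots,d_s)}y(z)\to[1,\dots,1]$ as $z\to\infty$. We topologize it as the space of sections, with prescribed value at $\infty$, of a bundle over $S^2$ with fibre $Y$. Let $H\subseteq F$ consist of the holomorphic maps.

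The monomials of degree $l$ embed $Y$ in affine space, and on an element of $H$ they are monic polynomials. Writing the associated map to $\mathbf CP^{s-1}$ in lowest terms, we see that the elements of $H$ are the maps
$$p_0^{1/l}\cdot(p_1,\dots,p_s),\qquad p_0\in P_{b+jl},\quad p_i\in P_{\lfloor d_i\rfloor-j},\quad j\ge0.$$
A factor $h^l$ of $p_0$ may be traded for a factor $h$ of each of $p_1,\dots,p_s$. The expression is unique if $p_0$ is required to have no root of multiplicity $\ge l$.

The following lemma replaces Lemma 4.3.

**Lemma 5.2.** *Let $A\subset\mathbf C$ be finite. For each $a\in A$, let $O_a\subseteq Y$ be a union of sets of the form $Y_J=\{y\mid y_i\ne0\text{ for }i\in J\}$. Put $H(O)=\{y\in H\mid y(a)\in O_a\text{ for all }a\}$. Then the evaluation map $H(O)\to\prod_aO_a$ is $d$-connected.*

*Proof.* By (a) we may assume that $O_a=Y_{J(a)}$ for each $a$. Since $Y$ is contractible, we may discard the points with $J(a)=\emptyset$. Put $A_i=\{a\mid i\in J(a)\}$ and
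$$K=\prod_a(\mathbf C^*)^{J(a)}=\prod_{i=1}^s(\mathbf C^*)^{A_i}.$$
The projection $\prod O_a\to K/\Gamma^A$ is a homotopy equivalence. Put
$$B_j=P_{b+jl}(A),\qquad R_j=\prod_{i=1}^sP_{\lfloor d_i\rfloor-j}(A_i),$$
where $R_j$ is empty if some degree is negative. By Lemma 4.3, evaluation $R_j\to K$ is $(d-j)$-connected for $j\le d$.

Multiplication of monic polynomials is proper, so $H(O)$ is the quotient of $\coprod_jB_j\times R_j$ by the trading relation. Let $Z$ be the corresponding quotient of $\coprod_jB_j\times K$, by the relation $(p_0h^l,x)\sim(p_0,hx)$, where $(hx)_{a,i}=h(a)x_{a,i}$. Evaluation factors as
$$H(O)\xrightarrow{\ \alpha\ }Z\xrightarrow{\ \beta\ }K/\Gamma^A,\qquad \beta[p_0,x]=\big(p_0(a)^{1/l}x_{a,i}\big).$$

*The map $\alpha$ is $d$-connected.* Let $\Lambda_j\subseteq B_j$ consist of the polynomials with a root of multiplicity $\ge l$. The pair $(B_j,\Lambda_j)$ is $(j-1)$-connected. To see this, replace $\mathbf C-A$ by the bouquet $W$, and divide $Sp^{b+jl}W$ into cells according to the sequences of multiplicities along the open edges. The dimension of a cell is the number of distinct points other than the vertex. For $j\ge1$, a divisor outside the subcomplex $\Lambda_j$ has at least $jl/(l-1)>j$ distinct points, so it lies in a cell of dimension at least $j$.

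Now $H(O)$ is built by attaching $B_j\times R_j$ along $\Lambda_j\times R_j$, for $j=0,1,\dots$ in turn. The space $Z$ is built in the same way, with $K$ in place of $R_j$. By induction on $j$, it suffices that the map
$$(B_j\times R_j)\cup_{\Lambda_j\times R_j}(\Lambda_j\times K)\longrightarrow B_j\times K$$
be $d$-connected. Up to homotopy, its relative cells are products of relative cells of $(B_j,\Lambda_j)$ and of $(K,R_j)$. These products have dimension at least $j+\max\{d-j+1,0\}\ge d+1$, as required.

*The map $\beta$ is a weak equivalence.* It is $K$-equivariant and its target is homogeneous, so it is a fibre bundle. Its fibre consists of the classes $[p_0,x]$ for which $x_{a,i}=x_a$ is independent of $i$ and $x_a^l\,p_0(a)=1$. This is a $\Gamma^A$-covering of the space of divisors modulo $l$, of degree $b$, on $\mathbf C-A\simeq W$. By (b), the latter space is aspherical with fundamental group $(\mathbf Z/l)^A$. Moving a root once around $a$ multiplies $x_a$ by a generator of $\Gamma$ and fixes the other coordinates. So the covering is universal, and the fibre is weakly contractible. ∎

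*Proof of Theorem 5.1.* Proposition 3.1 holds for $U'\to X$, with the same proof; Hurwitz's theorem is applied to the monomials of degree $l$ in $x_1,\dots,x_s$, and to $x_{s+1},\dots,x_u$. So let $k\le d$, and consider a family $(y,f_{s+1},\dots,f_u)$ in $U'$ over $I^k$ which is holomorphic over $\partial I^k$. By Lemma 4.2 we may assume that every $f_i^t$, $i>s$, has finitely many zeros.

The pairs $(t,\eta)$, where $\eta$ is a path in $F$ from $y^t$ to a point of $H$, form the total space of a fibration over $I^k$. Let $E$ be the subset where
$$\big(\eta(\theta)(z),f_{s+1}(t,z),\dots,f_u(t,z)\big)\in U'\quad\text{for all }\theta\in I,\ z\in\mathbf C.$$
Since $v_1,\dots,v_s$ span a cone, this condition is automatic away from the zeros of the $f_i$. These zeros form a compact set, so $E$ is open.

For fixed $t$, the condition has the form $\eta(\theta)(a)\in O_a$ for $a\in A$, with $A$ and $O_a$ as in Lemma 5.2. Thus $E_t$ is a homotopy fibre of the inclusion of $H(O)$ in the corresponding subspace $F(O)$ of $F$. Since $Y$ is contractible, sections over subcomplexes always extend, so evaluation $F(O)\to\prod O_a$ is a weak equivalence. By Lemma 5.2, $E_t$ is $(d-1)$-connected. By (c), so is $E$.

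The constant paths give a map $\partial I^k\to E$, which therefore extends to a map $t\mapsto(\rho(t),\eta_t)$ on $I^k$. Here $\rho:I^k\to I^k$ is homotopic to the identity relative to the boundary. Reparametrize the whole family by $\rho$, and then deform $y^{\rho(t)}$ along $\eta_t$. This makes $y$ holomorphic for every $t$.

Each of the first $s$ coordinates now vanishes at only finitely many points, for each $t$. The remaining coordinates are made polynomial one at a time by Proposition 4.5, exactly as in §4. ∎

## References

Statement numbers for [GR], [Gu] and [KY] refer to the arXiv versions.

[Be] D. Beraldo, *Stability for holomorphic spheres in rationally connected varieties*, arXiv:2612.51002.

[Co] D. A. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. 4 (1995), 17–50.

[DaT] R. Das and P. Tosteson, *Homology of spaces of curves on blowups*, arXiv:2405.12968.

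[Di] T. tom Dieck, *Algebraic Topology*, European Mathematical Society, 2008.

[DT] A. Dold and R. Thom, *Quasifaserungen und unendliche symmetrische Produkte*, Ann. of Math. 67 (1958), 239–281.

[GR] S. Galatius and O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds. I*, J. Amer. Math. Soc. 31 (2018), 215–264; arXiv:1403.2334.

[Gu] M. A. Guest, *The topology of the space of rational curves on a toric variety*, Acta Math. 174 (1995), 119–145; arXiv:alg-geom/9301005.

[GKY] M. A. Guest, A. Kozlowski and K. Yamaguchi, *The topology of spaces of coprime polynomials*, Math. Z. 217 (1994), 435–446.

[Ha] A. Hattori, *Topology of $\mathbf C^n$ minus a finite number of affine hyperplanes in general position*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 205–219.

[KY] A. Kozlowski and K. Yamaguchi, *The homotopy type of spaces of rational curves on a toric variety*, Topology Appl. 249 (2018), 19–42; arXiv:1707.02603.

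[Mi] E. Michael, *Continuous selections. II*, Ann. of Math. 64 (1956), 562–580.

[Mo] J. Mostovoy, *Spaces of rational maps and the Stone–Weierstrass theorem*, Topology 45 (2006), 281–293.

[MM] J. Mostovoy and E. Munguía-Villanueva, *Spaces of morphisms from a projective space to a toric variety*, arXiv:1210.2795.

[On] B. W. Ong, *The homotopy type of the symmetric products of bouquets of circles*, Internat. J. Math. 14 (2003), 489–497.

[Se] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.

[We] M. Weiss, *What does the classifying space of a category classify?*, Homology Homotopy Appl. 7 (2005), 185–195.

[Wi] A. S. Wilmshurst, *The valence of harmonic polynomials*, Proc. Amer. Math. Soc. 126 (1998), 2077–2081.
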